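\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bases in nets and commuting approximations]{Schauder bases in Lipschitz free spaces over nets of spaces with commuting approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a retractional basis for every net $N$ in a separable Banach space $X$ which has the commuting bounded approximation property (for instance, a Schauder basis), or has a separable dual, or is a dual space. Hence the Lipschitz free space $\F(N)$ has a Schauder basis. This covers all separable reflexive spaces, even those failing the approximation property. For an arbitrary separable $X$ we show that $\F(N)$ has the bounded approximation property if and only if $N$ is exhausted by finite uniformly Lipschitz retracts, and that $\F(N)$ has a Schauder basis if and only if it has the commuting bounded approximation property.
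\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a net in a separable Banach space $X$. Kalton \cite{Kal12} showed that the Lipschitz free space $\F(N)$ has the bounded approximation property (BAP) if $X$ has the BAP, if $X^*$ is separable, or if $X$ is a dual space. His question whether this holds for every separable $X$ is answered in the negative by a recent preprint \cite{Ope26}. This note concerns the stronger conclusion that $\F(N)$ has a Schauder basis, preferably one induced by retractions of $N$.

Such retractional bases were found by H\'ajek and Novotn\'y \cite{HN17} for nets in separable $C(K)$-spaces. H\'ajek and Medina obtained them in \cite{HM21} for finite dimensional spaces, for spaces with a Schauder basis which contain $c_0$, and for spaces with a $c_0$-like finite dimensional decomposition (FDD). In \cite{HM22}, which is our starting point, they treated all separable $\mathcal L_\infty$-spaces. In infinite dimensions these constructions produce the net by quantizing coordinates, which requires some $c_0$ or $\ell_\infty$ structure. To our knowledge no infinite dimensional reflexive space has been covered, not even $\ell_2$.

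Our main result, Theorem \ref{main}, needs no such structure. It gives a retractional basis whenever $X$ has the commuting bounded approximation property (CBAP), so in particular whenever $X$ has a Schauder basis, an FDD or the metric approximation property (MAP). Separable $\mathcal L_\infty$-spaces have bases \cite{JRZ71}, so the main theorem of \cite{HM22} is a special case. The result also applies, with no approximation hypothesis, if $X^*$ is separable or $X$ is a separable dual.

In Section \ref{general} we consider arbitrary separable spaces. We show that the BAP of $\F(N)$ is always witnessed by retractions onto finite sets, and that $\F(N)$ has a basis exactly when it has the CBAP. We do not settle whether the BAP of $\F(N)$ alone gives a basis. By our results, a counterexample would also solve the classical problem of finding a separable space with the $\pi$-property and without an FDD.

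We now fix the terminology. All spaces are real. A subset $N$ of $X$ is an $(a,b)$-net, where $a,b>0$, if distinct points of $N$ are at distance at least $a$ and each point of $X$ is within distance $b$ of a point of $N$. A net is an $(a,b)$-net for some $a$ and $b$.

\begin{definition}
A $K$-retractional basis of a finite or countable metric space $M$ consists of an enumeration $x_1,x_2,\dots$ of $M$ and $K$-Lipschitz retractions $\varphi_n$ of $M$ onto $\{x_1,\dots,x_n\}$ such that $\varphi_m\circ\varphi_n=\varphi_{\min(m,n)}$ for all $m,n$.
\end{definition}

A bijection of Lipschitz distortion $D$ carries a $K$-retractional basis to a $DK$-retractional basis. Linearizing the retractions gives the following.

\begin{theorem}[\cite{HN17}]\label{HN}
If $M$ has a $K$-retractional basis, then $\F(M)$ has a Schauder basis with constant at most $K$.
\end{theorem}

A separable Banach space has the CBAP if its identity is the pointwise limit of a bounded sequence of finite rank operators $T_j$ with $T_iT_j=T_{\min(i,j)}$ for $i\ne j$. It has the $\pi$-property if its identity is the pointwise limit of a bounded sequence of finite rank projections. We shall use two known facts about these notions.

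\begin{theorem}[{\cite{CK90}, \cite[Sections 4 and 6]{Cas01}}]\label{linear}
Let $Y$ be a separable Banach space.
\begin{enumerate}
\item $Y$ has the CBAP if and only if it has the MAP in some equivalent norm.
\item $Y$ has an FDD if and only if it has both the CBAP and the $\pi$-property.
\end{enumerate}
\end{theorem}

The survey \cite{Cas01} is our reference for approximation properties, and \cite{GK03} for Lipschitz free spaces.

\section{Nets in spaces with commuting approximations}\label{commuting}

The following auxiliary notion lets us treat all our examples at once.

\begin{definition}\label{outer}
A separable Banach space $X$ has the \emph{outer $\lambda$-CBAP}, where $\lambda\ge1$, if there are a Banach space $Z\supset X$ and finite rank operators $T_j:Z\to Z$ of norm at most $\lambda$ such that
\begin{enumerate}
\item $T_iT_j=T_{\min(i,j)}$ for $i\neq j$,
\item $T_jx\to x$ for every $x\in X$,
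\item $\sup_{x\in B_X}\dist(T_jx,X)\to0$.
\end{enumerate}
\end{definition}

The CBAP is the case $Z=X$. Further examples come from a standard convexity argument, for which we claim no novelty.

\begin{prop}\label{examples}
If $X^*$ is separable, or if $X$ is a separable dual space, then $X$ is isomorphic to a space with the outer $\lambda$-CBAP for some $\lambda$.
\end{prop}

\begin{proof}
Let $G$ have a shrinking basis with partial sum projections $Q_n$, let $Y\subset G$ be a closed subspace, and let $q:G\to G/Y$ be the quotient map. The functions
$$(y^{**},w)\mapsto\langle y^{**},(Q_n^*q^*w)|_Y\rangle$$
are continuous and uniformly bounded on the weak$^*$ compact set $B_{Y^{**}}\times B_{(G/Y)^*}$. They tend to $0$ pointwise, because $Q_n^*q^*w\to q^*w$ in norm and $(q^*w)|_Y=0$. So they tend to $0$ weakly. Mazur's theorem gives convex combinations $T_j$ of successive disjoint blocks of $(Q_n)$ with $\|qT_j|_Y\|\to0$. These operators satisfy Definition \ref{outer} for $Y\subset G$. Every space with a separable dual embeds in a space with a shrinking basis \cite{Zip88}, so the first case follows.

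Every space with a separable dual is also a quotient of a space with a shrinking basis \cite{DFJP74}. Hence a separable dual is isomorphic to $Y^\perp\subset G^*$ for some $Y\subset G$ as above. For $x\in Y^\perp$ we have $T_j^*x\to x$ and
$$\dist(T_j^*x,Y^\perp)=\|(T_j^*x)|_Y\|\le\|qT_j|_Y\|\,\|x\|.$$
Thus the operators $T_j^*$ satisfy Definition \ref{outer} for $Y^\perp\subset G^*$.
\end{proof}

Until the end of Step 6 we fix $X$, $Z$, $(T_j)$ and $\lambda$ as in Definition \ref{outer}, with $X$ infinite dimensional. \emph{The letter $C$ denotes constants which depend only on $\lambda$} and may change from line to line. A map $f$ between subsets of normed spaces is called $L$-coarse Lipschitz if $\|f(x)-f(y)\|\le L(1+\|x-y\|)$ for all $x,y$.

\begin{definition}
Let $A$ be a non-empty subset of a normed space. Consider a finite or infinite sequence of $L$-coarse Lipschitz maps $f_0,f_1,\dots$ from $A$ to $A$ such that
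$$f_k\circ f_l=f_{\min(k,l)}\quad\text{and}\quad\|f_{k+1}(x)-f_k(x)\|\le L$$
for all $k,l$ and $x\in A$.
\begin{enumerate}
\item It is an \emph{$L$-deformation of $A$ onto $B$} if it is finite, its last term is the identity, and $f_0(A)=B$.
\item It is an \emph{$L$-flow on $A$} if it is infinite, $f_0$ is constant, each $f_k(A)$ is totally bounded, and $\bigcup_kf_k(A)=A$.
\end{enumerate}
\end{definition}

Deformations can be concatenated. If $(f_k)_{k\le p}$ deforms $A$ onto $B$ and $(g_k)_{k\le q}$ deforms $B$ onto $B'$, then $g_0f_0,\dots,g_qf_0,f_1,\dots,f_p$ deforms $A$ onto $B'$, with a constant depending only on the two given constants.

The proof has six steps. Step 1 reduces the problem to finding a flow on a set close to $X$. In Steps 2 and 3 we deform a truncated cone onto a finite dimensional subset, which we call a horn. In Step 4 we build an increasing sequence of horns and deform each one onto its predecessor. Step 5 shows that the constants do not accumulate when these deformations are concatenated. Step 6 shows that the resulting trajectories stay close to $X$.

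\subsection{Step 1}

As in \cite{HN17} and \cite{HM21}, the retractions will come from a tree. Here a vertex of the tree records a whole approximate trajectory of a flow. Many vertices may then have the same position, but an infinite dimensional space has room to separate them.

\begin{lemma}\label{tree}
Let $(f_t)$ be an $L$-flow on $A$. There is a sequence $(y_i)_{i\in\N}$ in $A$ with the following properties.
\begin{enumerate}
\item Each $x\in A$ satisfies $\|x-y_i\|\le1$ for infinitely many $i$.
\item The set $\N$, with its usual enumeration and the metric $d(i,j)=1+\|y_i-y_j\|$ for $i\ne j$, has a $(3L+3)$-retractional basis.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose finite partitions $\mathcal P_t$ of $A$ into non-empty sets such that $\mathcal P_0=\{A\}$, $\mathcal P_{t+1}$ refines $\mathcal P_t$, and $f_t(B)$ has diameter at most $1$ for $B\in\mathcal P_t$. A vertex of level $t$ is a pair $v=(t,B)$ with $B\in\mathcal P_t$. For each such vertex pick $y(v)\in f_t(B)$. List the vertices as $v_1,v_2,\dots$ with non-decreasing levels, identify $v_i$ with $i$, and put $y_i=y(v_i)$. Then (1) holds because $f_t(x)=x$ for all large $t$.

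Let $v=(t,B)$. For $s\ge t$ put $v|s=v$. For $s<t$ put $v|s=(s,B')$, where $B\subset B'\in\mathcal P_s$. Since $f_sf_t=f_{\min(s,t)}$, in both cases
$$\|y(v|s)-f_s(y(v))\|\le1.$$
Let $\varphi_k(v)$ be the vertex of highest level among $v|0,v|1,\dots$ which belongs to $\{v_1,\dots,v_k\}$. This is a retraction onto $\{v_1,\dots,v_k\}$, and $\varphi_k\varphi_l=\varphi_{\min(k,l)}$. The map $\varphi_1$ is constant. If $v_k$ has level $s\ge1$, then $\varphi_k(v)$ is $v|s$ or $v|(s-1)$, so $\|y(\varphi_k(v))-f_s(y(v))\|\le L+1$. Hence for $v\ne w$,
$$d(\varphi_k(v),\varphi_k(w))\le1+2(L+1)+L\,d(v,w)\le(3L+3)\,d(v,w).\qedhere$$
\end{proof}

The matching argument in the next proof is modelled on the Lipschitz equivalence of nets in an infinite dimensional space \cite{LMP00}.

\begin{prop}\label{reduction}
Suppose that $A\subset Z$ admits an $L$-flow, and that each point of either of the sets $A$, $X$ is within distance $L$ of a point of the other. Then every $(a,1)$-net $N$ of $X$ has a $K$-retractional basis, where $K$ depends only on $L$ and $a$.
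\end{prop}

\begin{proof}
By Riesz's lemma $4B_X$ contains an infinite $3$-separated set. So every ball of radius $5$ in $X$ contains infinitely many points of $N$. Take $(y_i)$ from Lemma \ref{tree}, and call $i\in\N$ and $x\in N$ related if $\|y_i-x\|\le L+5$. Each element of either of the countable sets $\N$, $N$ is related to infinitely many elements of the other. We can therefore choose inductively injections $\N\to N$ and $N\to\N$ which use only related pairs. The Cantor--Bernstein construction gives a bijection $\beta:\N\to N$ which also uses only related pairs. Then $d(i,j)$ and $\|\beta(i)-\beta(j)\|$ differ by at most $2L+11$. For $i\ne j$ both are at least $\min(1,a)$, so the distortion of $\beta$ is bounded in terms of $L$ and $a$.
\end{proof}

\subsection{Step 2}

In this step and the next one we work in the following setting. Let $(W,|\cdot|)$ be a normed space, and give $\R e\oplus W$ the norm
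$$\nu(se+y)=\max\{|s|,|y|\}.$$
Let $S\in\N$ and $J=S^2$. Let $U_0,\dots,U_{J-1}$ be finite rank operators on $W$ of norm at most $\lambda$ such that $U_jU_i=U_i$ for $i<j$. For $j\ge J$ let $U_j$ be the identity. The closed subspaces $E_j=U_j(W)$ increase, and $U_{j+1}$ is the identity on $E_j$. Hence
\begin{equation}\label{defect}
|U_{j+1}u-u|\le(\lambda+1)\dist(u,E_j)\qquad(u\in W).
\end{equation}
We write $[u]=\conv\{u,U_0u,\dots,U_{J-1}u\}$, and
$$\Theta=\{ce+u:c\ge S,\ |u|\le c\},\qquad\Theta_0=\{ce+u\in\Theta:u\in E_{\lfloor c\rfloor}\}.$$

The $U_j$ need not be projections. To obtain retractions from them we use the coordinate $c$ as a clock which selects the next operator, so that no operator is applied twice.

\begin{lemma}\label{clock}
There is a $C$-deformation $(g_k)$ of $\Theta$ onto $\Theta_0$ such that each $g_k(ce+u)$ has the form $\tilde ce+\tilde u$ with $\tilde c\ge c$ and $\tilde u\in[u]$.
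\end{lemma}

\begin{proof}
Put $\eta=1/(\lambda+1)$, with the convention $\eta/0=\infty$. Given $u\in W$ and an integer $j\ge0$, define $u_j=u$ and
$$u_{i+1}=u_i+\min\Big\{1,\frac{\eta}{\dist(u_i,E_i)}\Big\}(U_{i+1}u_i-u_i)\qquad(i\ge j).$$
By \eqref{defect}, $|u_{i+1}-u_i|\le1$. Let $m$ be the first $i\ge j$ with $u_i\in E_i$. Then $m-j\le J$, and the sequence is constant from $m$ on. Put
$$d_i=\dist(u,E_i),\qquad v_i=U_{i+1}u-u,\qquad\theta_i=\Big(1-\sum_{l=j}^{i-1}\frac\eta{d_l}\Big)_+.$$
We claim that
\begin{equation}\label{explicit}
u_i=u+\sum_{l=j}^{i-1}(\theta_l-\theta_{l+1})v_l=\theta_iu+\sum_{l=j}^{i-1}(\theta_l-\theta_{l+1})U_{l+1}u.
\end{equation}
Indeed, if this holds for $i$, then $u_i-\theta_iu\in E_i$. So $\dist(u_i,E_i)=\theta_id_i$ and $U_{i+1}u_i-u_i=\theta_iv_i$. Therefore $u_{i+1}-u_i=\min\{\theta_i,\eta/d_i\}v_i=(\theta_i-\theta_{i+1})v_i$, which proves the claim. In particular $u_i\in[u]$, and $m$ is the first index with $\theta_md_m=0$.

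Now start a second sequence from $u'$ at the same index $j$. Mark its data with primes and put $\delta=|u-u'|$, so that $|d_i-d_i'|\le\delta$. We first show that $\theta'_md'_m\le\delta$. This is clear if $d_m=0$. Otherwise $\theta_m=0$, and $d_l'\le d_l(1+\delta/d_m)$ for $l\le m$ because $(d_l)$ is non-increasing. Hence
$$\sum_{l=j}^{m-1}\frac\eta{d_l'}\ge\frac{d_m}{d_m+\delta},\qquad\text{and so}\qquad\theta_m'd_m'\le\frac{\delta\,d_m'}{d_m+\delta}\le\delta.$$
Since $\theta'_{i+1}d'_{i+1}\le(\theta_i'd_i'-\eta)_+$ for all $i$, we get $m'\le m+\delta/\eta+1$. By symmetry,
$$|m-m'|\le(\lambda+1)\delta+1.$$
For $j\le l\le\min(m,m')-2$ we have $\theta_l-\theta_{l+1}=\eta/d_l$ and $\theta'_l-\theta'_{l+1}=\eta/d'_l$. For these $l$, \eqref{defect} gives
$$\Big|\frac{\eta v_l}{d_l}-\frac{\eta v_l'}{d_l'}\Big|\le\frac{\eta|v_l|\,|d_l-d_l'|}{d_ld_l'}+\frac{\eta|v_l-v_l'|}{d_l'}\le2(\lambda+1)\delta\,(\theta_l'-\theta_{l+1}').$$
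These bounds add up to at most $2(\lambda+1)\delta$. Each of the two sequences has at most $|m-m'|+1$ further non-zero increments, all of norm at most $1$. Thus
\begin{equation}\label{stable}
|m-m'|\le C(1+\delta)\quad\text{and}\quad|u_i-u_i'|\le C(1+\delta)\quad(i\ge j).
\end{equation}

For $\zeta=ce+u\in\Theta$ run the recursion from $j=\lfloor c\rfloor$ and put $\ell(\zeta)=m-j$. Define $\Phi(\zeta)=\zeta$ if $\zeta\in\Theta_0$, and $\Phi(\zeta)=(c+1)e+u_{j+1}$ otherwise. Then $\Phi$ maps $\Theta$ into itself and moves points by at most $1$. Moreover $\ell(\Phi(\zeta))=(\ell(\zeta)-1)_+$ and
$$\Phi^i(\zeta)=(c+\min\{i,\ell(\zeta)\})e+u_{j+i}.$$
For all $\zeta,\zeta'\in\Theta$ and $i\ge0$ we have
$$|\ell(\zeta)-\ell(\zeta')|+\nu(\Phi^i(\zeta)-\Phi^i(\zeta'))\le C(1+\nu(\zeta-\zeta')).$$
To see this, suppose that the starting indices satisfy $j\le j'$, and note that $j'-j\le1+\nu(\zeta-\zeta')$. Restart the first sequence from $u_{j'}$ at the index $j'$. This replaces $m$ by $\max(m,j')$ and $u_{j+i}$ by $u_{j'+i}$. Both changes are at most $j'-j$, and now \eqref{stable} applies.

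It follows that the maps $g_k(\zeta)=\Phi^{(\ell(\zeta)-k)_+}(\zeta)$, $0\le k\le J$, have the required properties.
\end{proof}

\subsection{Step 3}

The set $\Theta_0$ is unbounded and contains infinite dimensional pieces. An inversion sends these pieces into a set of bounded diameter, where they can be collapsed. For $r\ge0$ consider the truncated cone
$$\Omega(r)=\{se+y:|y|\le s\le r\}.$$
We define the \emph{horn}
$$H=\{se:0\le s\le1\}\cup\{se+y\in\Omega(S):s>1,\ y\in E_{\lfloor J/s\rfloor}\}.$$
It is a bounded subset of the finite dimensional space $\R e\oplus E_{J-1}$.

\begin{lemma}\label{horn}
There is a $C$-deformation $(h_k)$ of $\Omega(S)$ onto $H$ with the following property. If $s>0$ and $h_k(se+y)=\sigma e+\tilde y$, then $0<\sigma\le s$, and either $\tilde y\in(\sigma/s)^2[y]$, or $\sigma\le1$ and $\tilde y=0$. In particular, each $h_k$ maps $\Omega(r)$ into itself for $0\le r\le S$.
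\end{lemma}

\begin{proof}
For $w=se+y$ with $s>0$ and $|y|\le s$, put $\iota(w)=Jw/s^2$. This involution exchanges $\Omega(S)\setminus\{0\}$ and $\Theta$. Note that $\nu(w)=s$. Given two such points $w,w'$, with $s\ge s'$ say, we have
\begin{equation}\label{inversion}
\nu(\iota w-\iota w')\le J\,\nu(w-w')\Big(\frac1{s^2}+\frac{s+s'}{s^2s'}\Big)\le\frac{3J}{ss'}\,\nu(w-w').
\end{equation}
Define $h_{k+1}=\iota g_k\iota$ on $\Omega(S)\setminus\{0\}$, and $h_{k+1}(0)=0$. By Lemma \ref{clock}, $h_{k+1}(w)=\sigma e+\tilde y$ with $0<\sigma\le s$ and $\tilde y\in(\sigma/s)^2[y]$. The first coordinates of $g_k\iota w$ and $g_k\iota w'$ are at least $J/s$ and $J/s'$. Using \eqref{inversion} twice, together with $ss'\le J$, we get
$$\nu(h_{k+1}w-h_{k+1}w')\le\frac{3ss'}J\,C\Big(1+\frac{3J}{ss'}\nu(w-w')\Big)\le C(1+\nu(w-w')).$$
The case $w'=0$ is covered by $\nu(h_{k+1}w)\le\nu(w)$. Also by \eqref{inversion}, $\iota$ is $3$-Lipschitz on $\Theta$, so consecutive maps differ by at most $C$. Thus $(h_k)_{k\ge1}$ is a $C$-deformation onto $\iota(\Theta_0)\cup\{0\}$.

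Finally, let $h_0$ be $h_1$ followed by the map which sends $se+y$ to $se$ when $s\le1$ and fixes all other points. That map retracts $\iota(\Theta_0)\cup\{0\}$ onto $H$ and moves points by at most $1$.
\end{proof}

\subsection{Step 4}

We return to $X\subset Z$. Fix $0<\ep\le1/2$ with $1/\ep\in\N$. It will have to satisfy finitely many inequalities of the form $C\ep\le1$, so it can be chosen in terms of $\lambda$ alone. We stress that the constants $C$ do not depend on $\ep$. Put $S_n=\ep^{-2n}$ and $J_n=S_n^2$ for $n\ge0$.

\begin{lemma}\label{choice}
There are unit vectors $e_n\in Z$, functionals $e_n^*\in Z^*$, and successive finite subsequences
$$U_{n,0},\dots,U_{n,J_n-1},P_n\qquad(n\ge0)$$
of $(T_j)$, whose terms we call the operators of level $n$, such that:
\begin{enumerate}
\item $e_n^*(e_n)=1$ and $\|e_n^*\|\le2\lambda$.
\item If $T$ has level less than $n$, then $Te_n=0$ and $e_n^*T=0$. If $T$ has level at least $n$, then $Te_n=e_n$ and $e_n^*T=e_n^*$.
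\item $\dist(e_n,X)\le S_{n+1}^{-2}$, and $\dist(Tx,X)\le S_{n+1}^{-2}\|x\|$ for $x\in X$ and $T$ of level $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ exceed all indices used at levels less than $n$, and take a unit vector $x\in X\cap\ker T_p$. For large $q>p$ the vector $e_n=T_qx/\|T_qx\|$ is as close to $x$ as we wish. It satisfies $T_ie_n=0$ for $i\le p$ and $T_ie_n=e_n$ for $i>q$. Take a norm one functional $\psi$ with $\psi(e_n)=1$ and put $e_n^*=\psi\circ(T_{q+1}-T_p)$. Then (1) holds, $e_n^*T_i=0$ for $i<p$, and $e_n^*T_i=e_n^*$ for $i>q+1$. Choose the operators of level $n$ with indices greater than $q+1$ and large enough for (3).
\end{proof}

Put $W_n=\ker e_n^*$ and define two norms on $Z=\R e_n\oplus W_n$ by
$$|z|_n=\|P_nz\|+\ep\|z\|,\qquad\nu_n(se_n+y)=\max\{|s|,|y|_n\}\quad(y\in W_n).$$
Since $e_n^*=e_n^*P_n$ and $|e_n|_n\le2$, we have
\begin{equation}\label{norms}
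C^{-1}|z|_n\le\nu_n(z)\le C|z|_n,\qquad\ep\|z\|\le|z|_n\le C\|z\|.
\end{equation}
The operators $U_{n,j}$ preserve $W_n$. They commute with $P_n$, so they have norm at most $\lambda$ for $|\cdot|_n$. Hence Steps 2 and 3 apply to them, with $(W,|\cdot|)=(W_n,|\cdot|_n)$, $e=e_n$ and $S=S_n$. Denote the resulting objects by $E_{n,j}$, $\Omega_n(r)$, $H_n$ and $h_{n,k}$. Observe that
\begin{equation}\label{nested}
P_nz=z\ \text{ for }z\in H_n,\qquad P_n(Z)\subset E_{n+1,0}.
\end{equation}

We also need radial retractions onto the cones. The sublinear function
$$\mu_n(se_n+y)=2\max\{s,|y|_n-s\}\qquad(y\in W_n)$$
satisfies $\nu_n\le\mu_n\le4\nu_n$, and $\Omega_n(r)=\{z:\mu_n(z-\frac r2e_n)\le r\}$. For $r,k\ge0$ put
$$R_{n,r}^k(z)=\frac r2e_n+\frac{r+k}{\max\{r+k,\ \mu_n(z-\frac r2e_n)\}}\Big(z-\frac r2e_n\Big),$$
with $R^0_{n,0}=0$. Then $R^k_{n,r}R^l_{n,r}=R_{n,r}^{\min(k,l)}$, and $R_{n,r}:=R^0_{n,r}$ retracts $Z$ onto $\Omega_n(r)$.

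\begin{lemma}\label{radial}
For all $z,z'\in Z$, $r,r',k,k'\ge0$ and $0\le\gamma\le1$,
\begin{align*}
\nu_n\big(R^k_{n,r}(z)-R^{k'}_{n,r'}(z')\big)&\le C\big(\nu_n(z-z')+|r-r'|+|k-k'|\big),\\
\nu_n\big(R_{n,r}(z)-R_{n,r}(\gamma z)\big)&\le8r(1-\gamma).
\end{align*}
\end{lemma}

\begin{proof}
Let $\rho>0$, and let $v,v'\in Z$ be labelled so that $G=\max\{\rho,\mu_n(v)\}$ is at least $G'=\max\{\rho,\mu_n(v')\}$. As $G-G'\le4\nu_n(v-v')$ and $\nu_n(v')\le G'$,
$$\nu_n\Big(\frac{\rho v}G-\frac{\rho v'}{G'}\Big)\le\frac{5\rho\,\nu_n(v-v')}{\max\{\rho,\mu_n(v),\mu_n(v')\}}.$$
For fixed $v$, the vector $\rho v/G$ is a $1$-Lipschitz function of $\rho$. This gives the first inequality. For the second, take $\rho=r$ and the vectors $z-\frac r2e_n$ and $\gamma z-\frac r2e_n$, and use that $\nu_n(z)\le\frac32\max\{r,\mu_n(z-\frac r2e_n)\}$.
\end{proof}

We now translate the horns so that the apex of each one is the centre of the base of the next. Put
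$$p_n=-\sum_{i=1}^nS_ie_i,\qquad M_n=p_n+H_n.$$
Thus $M_0=\{se_0:0\le s\le1\}$ and $\|p_n\|\le2S_n$.

\begin{prop}\label{stage}
For every $n\ge0$ we have $M_n\subset M_{n+1}$, and there is an $L_0$-deformation of $M_{n+1}$ onto $M_n$, where $L_0$ depends only on $\lambda$ and $\ep$. Its first map $\rho_n:M_{n+1}\to M_n$ is given by
\begin{equation}\label{rho}
\rho_n(p_{n+1}+te_{n+1}+z)=p_n+h_{n,0}\big(R_{n,\ep^2t}(z)\big)\qquad(z\in W_{n+1}).
\end{equation}
\end{prop}

\begin{proof}
We have to deform $H_{n+1}$ onto $S_{n+1}e_{n+1}+H_n$. For $0\le t\le S_{n+1}$ consider the slice
$$\Sigma(t)=\{z\in W_{n+1}:te_{n+1}+z\in H_{n+1}\}.$$
If $t\le1$, then $\Sigma(t)=\{0\}$. If $t>1$, then $\Sigma(t)$ is the $|\cdot|_{n+1}$-ball of radius $t$ in a subspace $E(t)$, and $E(t)\supset P_n(Z)$ by \eqref{nested}. By \eqref{norms}, every $z\in\Omega_n(\ep^2t)$ satisfies $|z|_{n+1}\le C\nu_n(z)/\ep\le C\ep t\le t$. Hence
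\begin{equation}\label{room}
E(t)\cap\Omega_n(\ep^2t)\subset\Sigma(t)\qquad(t>1).
\end{equation}
For $t=S_{n+1}$ this shows that $H_n\subset\Sigma(S_{n+1})$, so $M_n\subset M_{n+1}$. We move a point $te_{n+1}+z$ of $H_{n+1}$ by three successive deformations.

\textbf{Move 1.} Keep $t$ and replace $z$ by $R^k_{n,\ep^2t}(z)$. Here $k$ runs through the integers from $0$ to a value for which this map is the identity on the bounded set $H_{n+1}$. If $t\le1$, then $z=0$ is fixed. If $t>1$, then $z$ moves along the segment towards $\frac12\ep^2te_n$, which lies in $\Sigma(t)$ by \eqref{room}. So this deforms $H_{n+1}$ onto
$$H'=\{te_{n+1}+z\in H_{n+1}:z\in\Omega_n(\ep^2t)\}.$$

\textbf{Move 2.} On $H'$, keep $t$ and replace $z$ by $h_{n,k}(z)$. Again $z=0$ is fixed. By Lemma \ref{horn}, $h_{n,k}(z)$ lies in $\Omega_n(\ep^2t)$ and in $\R z+P_n(Z)$. By \eqref{room} it therefore lies in $\Sigma(t)$. So this deforms $H'$ onto
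$$H''=\{te_{n+1}+z\in H':z\in H_n\}.$$

\textbf{Move 3.} On $H''$, keep $z$ and replace $t$ by $\max\{t,S_{n+1}-k\}$, for $0\le k\le S_{n+1}$. The cones $\Omega_n(r)$ increase with $r$ and $H_n\subset P_n(Z)$, so \eqref{room} shows that we remain in $H''$. This deforms $H''$ onto $S_{n+1}e_{n+1}+H_n$.

The coordinates $t$ and $z$ are linear functions of the point, of norm at most $C$. By \eqref{norms} and Lemmas \ref{horn} and \ref{radial}, the constants of the three deformations for the norm of $Z$ depend only on $\lambda$ and $\ep$. Their concatenation, translated by $p_{n+1}$, is the required deformation.
\end{proof}

\subsection{Step 5}

Put $M=\bigcup_nM_n$. Define $\Pi_n:M\to M_n$ by $\Pi_n=\rho_n\circ\dots\circ\rho_{m-1}$ on $M_m$, for $m>n$. This does not depend on $m$. The next estimate is the central one. It holds because the higher levels only multiply by a scalar the part of a vector seen by $P_n$, while the rest enters $|\cdot|_n$ with the small weight $\ep$.

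\begin{prop}\label{uniform}
The maps $\Pi_n$ are $C$-coarse Lipschitz.
\end{prop}

\begin{proof}
Let $x,x'\in M_m$. For $n\le m$ write
$$o_n=\Pi_n(x)-p_n=t_ne_n+z_n\in H_n,\qquad z_n\in W_n.$$
For $n<m$ put
\begin{gather*}
r_n=\ep^2t_{n+1},\qquad w_n=R_{n,r_n}(z_{n+1}),\qquad s_n=e_n^*(w_n),\\
G_n=\max\{r_n,\mu_n(z_{n+1}-\tfrac{r_n}2e_n)\}.
\end{gather*}
By \eqref{rho} we have $o_n=h_{n,0}(w_n)$, and hence
\begin{equation}\label{order}
t_n\le s_n\le r_n=\ep^2t_{n+1}\le G_n.
\end{equation}
Primes denote the same quantities for $x'$. Let
$$\delta=1+\|x-x'\|,\qquad\Delta=1+\max_{n\le m}\|o_n-o_n'\|.$$
By \eqref{norms} and Lemma \ref{radial}, each of $t_n$, $z_n$, $s_n$, $G_n$ differs from its primed version by at most $C\Delta$, and $|r_n-r_n'|\le C\ep^2\Delta$. We claim that
\begin{equation}\label{claim}
\nu_n(w_n-w_n')\le C(\delta+\ep\Delta)\qquad(n<m).
\end{equation}
Fix $n<m$ and put $\tau=\min\{t_{n+1},t_{n+1}'\}$.

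\textbf{Case 1, $\tau\le1$.} Then $t_{n+1},t'_{n+1}\le C\Delta$, so $\nu_n(w_n-w_n')\le r_n+r_n'\le C\ep^2\Delta$.

\textbf{Case 2, $\tau>1$.} Let $n<k<m$. By \eqref{order}, the numbers $t_k,s_k,r_k,G_k$ and their primed versions are all at least $4^{k-n-1}\tau>1$. We have $P_ne_k=P_ne_{k+1}=0$ and $P_nU_{k,j}=P_n$. So Lemma \ref{horn} and the definition of $R_{k,r_k}$ give
$$P_no_k=\Big(\frac{t_k}{s_k}\Big)^2P_nw_k=\Big(\frac{t_k}{s_k}\Big)^2\frac{r_k}{G_k}\,P_no_{k+1}.$$
Consequently
$$P_nz_{n+1}=P_no_{n+1}=\Gamma P_no_m,\qquad\text{where }\ \Gamma=\prod_{n<k<m}\Big(\frac{t_k}{s_k}\Big)^2\frac{r_k}{G_k}\in(0,1].$$
The same holds for $x'$. Comparing the logarithms of the individual factors, we obtain
$$|\log\Gamma-\log\Gamma'|\le\sum_{k>n}\frac{C\Delta}{4^{k-n-1}\tau}\le\frac{C\Delta}\tau.$$
By symmetry we may assume that $\gamma=\Gamma/\Gamma'\le1$. Then $1-\gamma\le\min\{1,C\Delta/\tau\}$. Since $t'_{n+1}\le\tau+C\Delta$, it follows that
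\begin{equation}\label{gamma}
(1-\gamma)t_{n+1}'\le C\Delta.
\end{equation}
By \eqref{nested}, $\|z'_{n+1}\|\le|z'_{n+1}|_{n+1}\le t'_{n+1}$. Hence $\|z_{n+1}-\gamma z_{n+1}'\|\le C\Delta$. On the other hand,
$$\|P_n(z_{n+1}-\gamma z_{n+1}')\|=\Gamma\|P_n(x-x')\|\le\lambda\delta.$$
By the definition of $|\cdot|_n$ and \eqref{norms}, these two bounds give $\nu_n(z_{n+1}-\gamma z'_{n+1})\le C(\delta+\ep\Delta)$. Now compare both $w_n$ and $w_n'$ with $R_{n,r_n'}(\gamma z'_{n+1})$. Lemma \ref{radial} yields
$$\nu_n(w_n-w_n')\le C(\delta+\ep\Delta)+C|r_n-r_n'|+8\ep^2t'_{n+1}(1-\gamma),$$
and \eqref{claim} follows from \eqref{gamma}.

Finally, $P_n$ fixes $o_n-o_n'$. So \eqref{norms}, Lemma \ref{horn} and \eqref{claim} give, for $n<m$,
$$\|o_n-o_n'\|\le|o_n-o_n'|_n\le C\big(1+\nu_n(w_n-w_n')\big)\le C(\delta+\ep\Delta).$$
As $o_m-o_m'=x-x'$, we conclude that $\Delta\le C\delta+C\ep\Delta$. Taking $\ep$ with $C\ep\le1/2$ we get $\Delta\le2C\delta$.
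\end{proof}

Let $f_0=0$ on $M$. Then, for $n=0,1,2,\dots$ in turn, list the maps $g\circ\Pi_{n+1}$, where $g$ runs in order through the deformation of $M_{n+1}$ onto $M_n$. Call the whole list $(f_k)_{k\ge0}$.

\begin{corollary}\label{flow}
The sequence $(f_k)$ is an $L$-flow on $M$, where $L$ depends only on $\lambda$ and $\ep$.
\end{corollary}

\begin{proof}
On $M_m$, the map $f_0$ and the maps listed for $n<m$ form a concatenation of deformations, and all later maps are the identity. Hence $f_kf_l=f_{\min(k,l)}$ and $\bigcup_kf_k(M)=M$. Each $f_k(M)$ lies in some $M_n$, so it is totally bounded. The estimates follow from Propositions \ref{stage} and \ref{uniform}, and from $M_0\subset B_Z$.
\end{proof}

\subsection{Step 6}

If $Z\ne X$, the set $M$ may contain points far from $X$. We therefore keep only some of the trajectories.

\begin{prop}\label{near}
For every $\xi\in X$ there is $x\in M$ such that $\|x-\xi\|\le1$ and $\dist(f_k(x),X)\le3$ for all $k$.
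\end{prop}

\begin{proof}
Put $x=P_{m-1}\xi$. If $m$ is large, then $\|x-\xi\|\le1$ and, by Lemma \ref{choice}(3), $\dist(x,X)\le1/S_m$. Moreover $x-p_{m-1}\in P_{m-1}(Z)$, and for large $m$
$$|x-p_{m-1}|_m\le C(\|\xi\|+\ep^2S_m)\le S_m.$$
So $x\in M_m$ by \eqref{nested}. Fix such an $m$, and define $o_n$ and $z_n$ as in Step 5.

Consider the convex symmetric sets $B_n=X+[-1,1]p_n$. We show by downward induction that
\begin{equation}\label{induction}
\dist(o_n,B_n)\le1/S_n\qquad(n\le m).
\end{equation}
This holds for $o_m=x-p_m$. Assume it for $n+1$. Then
$$\dist(z_{n+1},B_n)\le1/S_{n+1}+2S_{n+1}\dist(e_{n+1},X)\le3/S_{n+1}.$$
Write $z_{n+1}=y+\alpha p_n+\zeta$ with $y\in X$, $|\alpha|\le1$ and $\|\zeta\|\le4/S_{n+1}$. Since $\|z_{n+1}\|\le S_{n+1}$, we have $\|y\|\le CS_{n+1}$. An operator $U$ of level $n$ fixes $p_n$, so
$$\dist(Uz_{n+1},B_n)\le\dist(Uy,X)+\lambda\|\zeta\|\le C/S_{n+1}.$$
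Let $v$ be the image of $\Pi_{n+1}(x)$ under any map of the deformation of $M_{n+1}$ onto $M_n$. By the description of the three moves and Lemma \ref{horn},
$$v-p_n=\beta e_{n+1}+\beta'e_n+u,$$
where $|\beta|\le S_{n+1}$, $|\beta'|\le2S_n$, and $u$ is a convex combination of $0$, $z_{n+1}$ and the vectors $U_{n,j}z_{n+1}$. By convexity and Lemma \ref{choice}(3),
$$\dist(v-p_n,B_n)\le C/S_{n+1}=C\ep^2/S_n\le1/S_n.$$
Taking $v=\Pi_n(x)$ proves \eqref{induction}. For general $v$ we get
$$\dist(v,X)\le1+2\dist(p_n,X)\le1+2\sum_{i\ge1}S_iS_{i+1}^{-2}\le3.$$
Every $f_k(x)$ is equal to $0$, to $x$, or to one of these points $v$.
\end{proof}

All conditions on $\ep$ have now been imposed, so $\ep$ and $L$ depend only on $\lambda$.

\begin{theorem}[Main Theorem]\label{main}
Let $X$ be a separable infinite dimensional Banach space with the outer $\lambda$-CBAP. Then every $(a,b)$-net in $X$ has a $K$-retractional basis, where $K$ depends only on $\lambda$ and $b/a$.
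\end{theorem}

\begin{proof}
After rescaling the net we may assume that $b=1$. Let $A$ be the set of all $x\in M$ such that $\dist(f_k(x),X)\le3$ for every $k$. It is invariant under each $f_k$, so the flow of Corollary \ref{flow} restricts to an $L$-flow on $A$. Each point of $A$ is within distance $4$ of a point of $X$. By Proposition \ref{near}, each point of $X$ is within distance $1$ of a point of $A$. Now apply Proposition \ref{reduction}.
\end{proof}

Isomorphisms carry nets to nets. So Theorems \ref{HN} and \ref{linear}(1) and Proposition \ref{examples} give the following.

\begin{corollary}
Let $N$ be a net in a separable infinite dimensional Banach space $X$. Then $N$ has a retractional basis, and $\F(N)$ has a Schauder basis, in each of the following cases.
\begin{enumerate}
\item $X$ has the CBAP, for instance a Schauder basis, an FDD or the MAP.
\item $X^*$ is separable, for instance $X$ is reflexive or a subspace of $c_0$.
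\item $X$ is isomorphic to a dual space.
\end{enumerate}
\end{corollary}

\section{Nets in arbitrary separable spaces}\label{general}

Let $N$ be an $(a,b)$-net in a separable infinite dimensional Banach space $X$. We may assume that $b=1$ and that $0\in N$ is the base point. In this section $C$ denotes constants depending only on $N$. We use the horn idea again, now with the norm as the clock. A single horn requires no commutativity.

\begin{lemma}\label{onehorn}
Suppose that $\F(N)$ has the BAP. For every finite $D\subset X$ there are a compact set $H\supset D$, star-shaped about $0$, and a $C$-coarse Lipschitz map $f:X\to H$ such that $\|f(x)-x\|\le C$ for $x\in H$.
\end{lemma}

\begin{proof}
First we observe, following \cite{Kal12}, that for every compact $B\subset X$ there is a $C$-coarse Lipschitz map $g$ from $X$ into a finite dimensional subspace of $X$ with $\|g(x)-x\|\le C$ on $B$. Indeed, let $q:X\to N$ move points by at most $1$. Let $\delta:N\to\F(N)$ be the canonical embedding, and let $\beta:\F(N)\to X$ be the linearization of the inclusion $N\subset X$. Take a finite $B'\subset N$ with $B\subset B'+2B_X$, and a finite rank operator $T$ on $\F(N)$ with $\|T\|\le C$ and $\|T\delta(y)-\delta(y)\|\le1$ for $y\in B'$. Then $g=\beta T\delta q$ works.

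Choose $R\in\N$ with $D\subset RB_X$ and let $E_0=\operatorname{span}D$. Inductively, let $g_i$ be a map as above for $B=RB_{E_{i-1}}$, and let $E_i$ be the linear span of $E_{i-1}\cup g_i(X)$. Put
$$H=\bigcup_{l=0}^R(R-l)B_{E_l}.$$
For $x\in RB_X$ define
$$m=1+\lceil\dist(x,H)\rceil,\qquad j=m+\lceil R-\|x\|\rceil,\qquad G(x)=\frac1m\sum_{i=j+1}^{j+m}g_i(x).$$
Let $f(x)$ be the radial projection of $G(x)$ onto the ball $(R-j-m)_+B_X$. Since $G(x)\in E_{j+m}$, we have $f(x)\in H$.

Let $y\in(R-l)B_{E_l}$ be a point of $H$ nearest to $x$. Then $l\le R-\|y\|\le j$, so $\|g_i(y)-y\|\le C$ for $i>j$. Hence
\begin{equation}\label{small}
\|g_i(x)-x\|\le Cm\qquad(i>j).
\end{equation}
Now let $x'\in RB_X$ satisfy $\|x-x'\|\le1$. Then $|m-m'|\le1$ and $|j-j'|\le2$, so at most five indices occur in just one of the sums
$$\sigma=\sum_{i=j+1}^{j+m}(g_i(x)-x),\qquad\sigma'=\sum_{i=j'+1}^{j'+m'}(g_i(x')-x').$$
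Terms with a common index differ by at most $C$. With \eqref{small}, this gives $\|\sigma-\sigma'\|\le Cm$ and $\|\sigma'\|\le Cmm'$. Hence $\|\sigma/m-\sigma'/m'\|\le C$, and so $\|G(x)-G(x')\|\le C$. The radial projection is $2$-Lipschitz in the point and $1$-Lipschitz in the radius, so $\|f(x)-f(x')\|\le C$. By subdividing segments we see that $f$ is $C$-coarse Lipschitz on $RB_X$. We extend it to $X$ by composing with the radial projection onto $RB_X$.

If $x\in H$, then $m=1$. So $\|G(x)-x\|\le C$ and $R-j-m\ge\|x\|-3$, whence $\|f(x)-x\|\le C$.
\end{proof}

\begin{theorem}\label{pi}
For a net $N$ in a separable infinite dimensional Banach space, the following are equivalent.
\begin{enumerate}
\item $\F(N)$ has the BAP.
\item There is $K$ such that every finite subset of $N$ is contained in a finite $K$-Lipschitz retract of $N$ which has a $K$-retractional basis.
\item $\F(N)$ has the $\pi$-property.
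\end{enumerate}
\end{theorem}

\begin{proof}
Linearization gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(1) is trivial. Assume (1), let $D\subset N$ be finite, and take $H$ and $f$ from Lemma \ref{onehorn}. The radial projections onto the balls $tB_X$, $t=0,1,\dots$, form a $2$-flow on $H$. Let $(y_i)$ be the sequence given by Lemma \ref{tree}. Choose distinct indices $i(x)$, $x\in D$, with $\|y_{i(x)}-x\|\le1$. Choose $k$ larger than all of them and such that $H\subset\{y_1,\dots,y_k\}+2B_X$.

Balls of radius $5$ contain infinitely many points of $N$. So $i(x)\mapsto x$ extends to an injection $\kappa:\{1,\dots,k\}\to N$ with $\|\kappa(i)-y_i\|\le5$. Its image $D'$ contains $D$. The map $\kappa$ has distortion at most $C$ for the metric of Lemma \ref{tree}, so $D'$ has a $C$-retractional basis.

Define $r:N\to D'$ as the identity on $D'$. For the other $x\in N$, let $r(x)$ be a point of $D'$ within distance $7$ of $f(x)$. Points of $D'$ are within distance $5$ of $H$, so $f$ moves them by at most $C$. Hence $\|r(x)-f(x)\|\le C$ on all of $N$. Thus $r$ is $C$-coarse Lipschitz, and therefore $C$-Lipschitz since $N$ is $a$-separated.
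\end{proof}

Aliaga and Medina \cite[Theorem 3.6]{AM26} proved that $\F(N)$ is isomorphic to its countable $\ell_1$-sum for every net $N$ in a Banach space. Together with Theorem \ref{pi}, this allows us to apply the method of \cite{JRZ71} for passing from an FDD to a basis.

\begin{theorem}\label{basis}
For a net $N$ in a separable infinite dimensional Banach space, the following are equivalent.
\begin{enumerate}
\item $\F(N)$ has a Schauder basis.
\item $\F(N)$ has the CBAP.
\item $\F(N)$ has the MAP in some equivalent norm.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem \ref{linear}(1), only (2)$\Rightarrow$(1) needs a proof. Write $F=\F(N)$. By Theorems \ref{pi} and \ref{linear}(2), $F$ has an FDD $(F_n)$. Let $Q_n:F\to F_n$ be its coordinate projections, and put $c=\sup_n\|Q_n\|$.

By Theorems \ref{pi} and \ref{HN}, there are uniformly bounded finite rank projections $R_n$ on $F$ whose ranges $V_n$ have bases with uniformly bounded constants, and such that $\|R_nu-u\|\le\|u\|/(2c)$ for $u\in F_n$. The operator $Q_nR_n|_{F_n}$ then has an inverse of norm at most $2$. So $V_n=R_n(F_n)\oplus Y_n$ with $Y_n=V_n\cap\ker Q_n$, and the corresponding projections are uniformly bounded. In particular, the spaces $F_n\oplus Y_n$ and $V_n$ are uniformly isomorphic, and the $Y_n$ are uniformly complemented in $F$.

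Thus $Y=(\bigoplus_nY_n)_{\ell_1}$ is complemented in $\ell_1(F)\simeq F$, say $F\simeq Y\oplus Y'$. Then
$$F\simeq\ell_1(Y)\oplus\ell_1(Y')\simeq Y\oplus\ell_1(Y)\oplus\ell_1(Y')\simeq F\oplus Y.$$
The last space has the FDD $(F_n\oplus Y_n)$, whose terms have bases with uniformly bounded constants. Listing these bases one after another gives a Schauder basis.
\end{proof}

\begin{remark}
Some hypothesis on $X$ is needed in Theorem \ref{main}. The preprint \cite{Ope26}, which is not used in our proofs, constructs a countable uniformly discrete metric space $M$ such that $X=\F(M)$ fails the BAP. Extend the canonical copy of $M$ to a net $N$ of $X$. The linearization of the inclusion $N\subset X$ is a left inverse of the embedding $\F(M)\subset\F(N)$. So $\F(N)$ fails the BAP, and has no basis.
\end{remark}

\begin{remark}
Among the three classes in Kalton's theorem, the only spaces that Theorem \ref{main} may miss are those with the BAP and without the CBAP, and we are not aware of any such separable space. We do not know whether the BAP of $\F(N)$, or even a Schauder basis of $\F(N)$, always yields a retractional basis of $N$. If $\F(N)$ had the BAP but no Schauder basis, then by Theorems \ref{pi} and \ref{basis} it would have the $\pi$-property but no FDD.
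\end{remark}

\begin{thebibliography}{DFJP74}

\bibitem[AM26]{AM26} R. J. Aliaga and R. Medina, \emph{Lipschitz extension and Lipschitz-free spaces over nets in normed spaces}, arXiv:2601.03131.

\bibitem[Cas01]{Cas01} P. G. Casazza, \emph{Approximation properties}, Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 271--316.

\bibitem[CK90]{CK90} P. G. Casazza and N. J. Kalton, \emph{Notes on approximation properties in separable Banach spaces}, Geometry of Banach Spaces (Strobl, 1989), London Math. Soc. Lecture Note Ser. 158, 1990, 49--63.

\bibitem[DFJP74]{DFJP74} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem[GK03]{GK03} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.

\bibitem[HM21]{HM21} P. H\'ajek and R. Medina, \emph{Schauder bases in Lipschitz free spaces over nets in Banach spaces}, arXiv:2112.03095.

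\bibitem[HM22]{HM22} P. H\'ajek and R. Medina, \emph{Schauder bases in Lipschitz free spaces over nets of $\mathcal L_\infty$-spaces}, arXiv:2202.08032.

\bibitem[HN17]{HN17} P. H\'ajek and M. Novotn\'y, \emph{Some remarks on the structure of Lipschitz-free spaces}, Bull. Belg. Math. Soc. Simon Stevin 24 (2017), 283--304.

\bibitem[JRZ71]{JRZ71} W. B. Johnson, H. P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem[Kal12]{Kal12} N. J. Kalton, \emph{The uniform structure of Banach spaces}, Math. Ann. 354 (2012), 1247--1288.

\bibitem[LMP00]{LMP00} J. Lindenstrauss, E. Matou\v skov\'a and D. Preiss, \emph{Lipschitz image of a measure-null set can have a null complement}, Israel J. Math. 118 (2000), 207--219.

\bibitem[Ope26]{Ope26} OpenAI, \emph{A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces}, preprint, September 2026, \url{github.com/openai/math}.

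\bibitem[Zip88]{Zip88} M. Zippin, \emph{Banach spaces with separable duals}, Trans. Amer. Math. Soc. 310 (1988), 371--379.

\end{thebibliography}

\end{document}
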